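\documentclass[aps,prd,10pt,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\hx}{\hat{\xi}}

\begin{document}

\title{Ricci cosmology in light of stability and the second law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ricci cosmology adds two terms linear in the Ricci curvature to the pressure of each cosmic fluid. Their coefficients have been assumed constant and bounded at the level of $10^{-2}$ to $10^{-4}$ in reduced units, by fitting a Hubble function assembled from single-fluid solutions. The case of variable coefficients was left open.

We solve the coupled model with constant coefficients exactly. Apart from a true cosmological constant, each power $(1+z)^\nu$ in the squared Hubble function is accompanied by a sound mode with $c_s^2=\nu/3-1$. Stability and the usual entropy prior then force the four matter and vacuum coefficients to be exactly zero. Three of the four ans\"atze fitted so far reduce to $\Lambda$CDM, and the background radiation temperature at $z=0.89$ tightens the bound on the fourth about forty times. We then let the coefficients be arbitrary functions of the density and determine which models have a local entropy current without gradient terms. If baryons and dark matter are separate fluids, every coefficient must vanish and only $\Lambda$CDM remains.
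\end{abstract}

\maketitle

\section{Introduction}

Supernova distances revealed that the cosmic expansion is accelerating \cite{SN}, and the $\Lambda$CDM model attributes this to a cosmological constant. The model describes the Cosmic Microwave Background (CMB) accurately, but it does not explain the size of $\Lambda$. It also gives $H_0=67.36\pm0.54$ km s$^{-1}$Mpc$^{-1}$ \cite{Planck}, against $73.04\pm1.04$ from the local distance ladder \cite{SH0ES}. Many extensions have been proposed in response \cite{H0rev}.

One class of extensions keeps General Relativity and gives up the perfect fluid. Bulk viscosity is the most studied example \cite{Brevik}. At second order in gradients the pressure also responds to curvature, through two transport coefficients $\xi_5$ and $\xi_6$ \cite{Rom}. Baier, Lahiri and Romatschke retained these two terms, called the resulting model Ricci cosmology, and found inflationary solutions for a single fluid \cite{BLR}.

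Caroli, D\c{a}browski and Salzano applied the model to matter, radiation and vacuum energy \cite{CDS}. They took the coefficients constant, derived priors from the growth of entropy, and fitted four ans\"atze to background data. They found small allowed intervals around $\Lambda$CDM and no relief of the Hubble tension. To our knowledge these remain the best bounds on the model.

That analysis leaves three questions. First, each fluid was evolved in the curvature that it alone generates, whereas it responds to the curvature of all the fluids. Second, perturbations were not examined. Third, variable coefficients were deferred to future work.

We address all three, and in most cases the allowed intervals shrink to a point. Section~\ref{sec:fluids} eliminates the curvature from the pressures. Section~\ref{sec:ricci} gives the exact solution and the constraints from stability and thermodynamics. Section~\ref{sec:data} bounds the radiation coefficients with data. Section~\ref{sec:results} compares the results with earlier work, and Section~\ref{sec:concl} concludes. The longer derivations are in the appendices.

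\section{Self-gravitating Near-equilibrium Fluids}
\label{sec:fluids}

We set $c=8\pi G=1$ and use the signature $(-+++)$. Component $i$ has energy density $\rho_i$, four-velocity $u_i^\mu$ and energy-momentum tensor
\begin{align}
T_i^{\mu\nu}&=h_i u_i^\mu u_i^\nu+P_i g^{\mu\nu},\qquad h_i=\rho_i+P_i,\\
P_i&=w_i\rho_i+\Pi_i,\qquad
\Pi_i=\xi_{5i}R+\xi_{6i}R_{\mu\nu}u_i^\mu u_i^\nu .
\label{eq:Pi}
\end{align}
Here $w_i=0,\,1/3,\,-1$ for matter ($m$), radiation ($r$) and vacuum ($\Lambda$). The field equations are
\begin{equation}
G^{\mu\nu}=\sum_i T_i^{\mu\nu},\qquad \nabla_\mu T_i^{\mu\nu}=0 .
\label{eq:field}
\end{equation}
On a flat Friedmann background this is the model of Ref.~\cite{CDS}, whose reduced coefficients are $\hx=3\xi/2$ in our units. Unless they are declared constant, $\xi_{5i}$ and $\xi_{6i}$ are arbitrary smooth functions of $\rho_i$.

If $\xi_{5\Lambda}=\xi_{6\Lambda}=0$, then $\rho_\Lambda$ is constant and $u_\Lambda^\mu$ drops out. The vacuum is then a true cosmological constant, and we do not count it among the fluids. Where $h_\Lambda=\Pi_\Lambda\neq0$, it is a fluid like the others.

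Write $\rho=\sum_i\rho_i$, $P=\sum_iP_i$ and $\gamma_{ij}=-u_i\cdot u_j$. Einstein's equations give
\begin{align}
R&=\rho-3P,\label{eq:R}\\
R_{\mu\nu}u_i^\mu u_i^\nu&=\tfrac12(\rho+3P)+\sum_j h_j(\gamma_{ij}^2-1).
\label{eq:Ruu}
\end{align}
Therefore
\begin{equation}
\Pi_i=\alpha_i\rho-\beta_iP+\xi_{6i}\sum_jh_j(\gamma_{ij}^2-1),
\label{eq:closure}
\end{equation}
where
\begin{equation}
3\alpha_i=2\hx_{5i}+\hx_{6i},\qquad \beta_i=2\hx_{5i}-\hx_{6i}.
\end{equation}
The pair $(\alpha_i,\beta_i)$ vanishes exactly when $(\xi_{5i},\xi_{6i})$ does.

A \emph{state} is a set of values of the $\rho_i$ and $u_i^\mu$. It is \emph{comoving} if all the velocities agree, and \emph{regular} if in addition $h_i\neq0$ for every fluid. Equations (\ref{eq:Pi}) and (\ref{eq:closure}) form a linear system for the pressures. At a comoving state its determinant is $1+\beta$, with $\beta=\sum_i\beta_i$. We assume throughout that $1+\beta>0$, which is the branch containing $\Lambda$CDM. Near comoving states the pressures are then smooth functions of the state.

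On comoving states we define the \emph{sound matrix}
\begin{equation}
C_{ij}=\partial P_i/\partial\rho_j .
\end{equation}
Since $\gamma_{ij}^2-1$ is quadratic in the relative velocity, linear perturbations obey $\delta P_i=\sum_jC_{ij}\,\delta\rho_j$.

\section{Ricci Cosmology}
\label{sec:ricci}

\subsection{Exact multi-fluid solution}

Take constant coefficients and a flat Friedmann background, so that $3H^2=\rho$. With $\tau=\ln(1+z)$, energy conservation reads
\begin{equation}
\frac{\dd\rho_i}{\dd\tau}=3h_i=3\sum_j(\delta_{ij}+C_{ij})\rho_j .
\label{eq:bg}
\end{equation}
Let $\tilde\rho_i=\rho_i+\beta_i\rho$, with sum $\tilde\rho=(1+\beta)\rho$. Equation (\ref{eq:closure}) gives $P_i+\beta_iP=w_i\tilde\rho_i+(\alpha_i-w_i\beta_i)\rho$. Hence
\begin{equation}
\frac{\dd\tilde\rho_i}{\dd\tau}=n_i\tilde\rho_i+\Delta_i\tilde\rho,
\qquad n_i=3(1+w_i),
\label{eq:tilde}
\end{equation}
where $\Delta_i=3(\alpha_i-w_i\beta_i)/(1+\beta)$. Explicitly,
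\begin{gather}
\Delta_m=\frac{2\hx_{5m}+\hx_{6m}}{1+\beta},\qquad
\Delta_r=\frac{2\hx_{6r}}{1+\beta},\nonumber\\
\Delta_\Lambda=\frac{8\hx_{5\Lambda}-2\hx_{6\Lambda}}{1+\beta}.
\end{gather}
The deviation parameters of Ref.~\cite{CDS} are $\delta_i=\Delta_i(1+\beta)/(1+\beta_i)$.

We Laplace transform Eq.~(\ref{eq:tilde}) with transform variable $n$, divide by $n-n_i$ and sum over $i$. Inverting the transform gives
\begin{equation}
\frac{H^2(z)}{H_0^2}=\sum\operatorname{Res}\left[\frac{A(n)}{D(n)}(1+z)^n\right],
\label{eq:H}
\end{equation}
where the sum runs over the roots of $D$, and
\begin{align}
A(n)={}&\tilde\Omega_\Lambda(n-3)(n-4)+\tilde\Omega_m n(n-4)\nonumber\\
&+\tilde\Omega_r n(n-3),\\
D(n)={}&n(n-3)(n-4)-\Delta_\Lambda(n-3)(n-4)\nonumber\\
&-\Delta_m n(n-4)-\Delta_r n(n-3).
\label{eq:D}
\end{align}
Here $\tilde\Omega_i=(\Omega_i+\beta_i)/(1+\beta)$, and $\Omega_i$ are the present density parameters. The formula holds for all six coefficients, including cases with complex or repeated roots.

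For simple roots $\nu_1,\nu_2,\nu_3$, $H^2$ is a sum of three powers $(1+z)^{\nu_k}$. To first order the exponents are $n_i+\delta_i$, as in Ref.~\cite{CDS}. The amplitudes, however, differ from the $\Omega_i$ already at first order, and this matters because $\Omega_r$ is small.

For example, let the only non-zero coefficients be $\hx_{5r}=\hx_{6r}=\zeta$. The roots are $0$, $3$ and $4+\Delta_r$, and the amplitude of the last power is
\begin{equation}
\Omega_r+3\zeta\left(\Omega_m+\tfrac12\Omega_\Lambda\right)+O(\zeta^2).
\end{equation}
For numerical values we use
\begin{equation}
\Omega_m=0.32,\quad\Omega_\Lambda=0.68,\quad\Omega_r=9.2\times10^{-5}.
\label{eq:fid}
\end{equation}
The value $\zeta=-5\times10^{-4}$ lies inside the interval quoted in Ref.~\cite{CDS}. It makes the amplitude about $-9\times10^{-4}$, so $H^2$ reaches zero near $z=360$. That background does not extend to last scattering.

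\subsection{Stability and the entropy prior}

Appendix~\ref{app:stab} proves the following criterion, for constant or variable coefficients. Suppose that at a regular state $C$ has an eigenvalue outside $[0,\infty)$. Then, for every large comoving wavenumber $k$, some scalar perturbation grows at least as fast as $e^{\sigma k(\eta-\eta_0)}$, where $\eta$ is conformal time and $\sigma>0$ does not depend on $k$. The linear problem is ill-posed. We call a background \emph{stable} if this never happens along it.

For constant coefficients the same matrix governs the background. By Eqs.~(\ref{eq:bg}) and (\ref{eq:tilde}), $D$ is the characteristic polynomial of $3(1+C)$. The eigenvalues of $C$ are therefore
\begin{equation}
c_{s,k}^2=\nu_k/3-1 .
\label{eq:dual}
\end{equation}
A term in $H^2$ that dilutes more slowly than dust thus signals an instability. The exception is a true cosmological constant, which has no perturbations.

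In Ref.~\cite{CDS} the entropy of a comoving volume $V$ obeys $T\dot S_i/V=-3H\Pi_i$. At positive temperature it is non-decreasing during the expansion if
\begin{equation}
\Pi_i\le0 .
\end{equation}
We call this the \emph{entropy prior}. It is the origin of the conditions $\delta_m\le0$ and $\delta_r\le0$ used there. We never impose it on the vacuum.

\medskip
\noindent\textbf{Result 1.} \emph{Let the coefficients be constant, with $\sum_i\Delta_i<2$. Consider an expanding background with $h_m,h_r>0$ on which the total pressure takes both signs. If it is stable, then}
\begin{equation}
\xi_{5\Lambda}=\xi_{6\Lambda}=0,\qquad \Delta_m\ge0 .
\end{equation}
\emph{If matter also obeys the entropy prior, then}
\begin{equation}
\xi_{5m}=\xi_{6m}=0 .
\end{equation}

The hypotheses are mild. The total pressure is positive in the radiation era and negative today. The condition on the $\Delta_i$ holds whenever all $|\hx|<0.06$, while the full-data bounds of Ref.~\cite{CDS} are all below $0.02$.

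To prove the result, suppose that $(\alpha_\Lambda,\beta_\Lambda)\neq0$. Since $P/\rho$ is not constant, $h_\Lambda=\alpha_\Lambda\rho-\beta_\Lambda P$ is non-zero at some time. All three components are then fluids. By Eq.~(\ref{eq:D}),
\begin{equation}
\nu_1+\nu_2+\nu_3=7+\sum_i\Delta_i<9 .
\end{equation}
Some root therefore has real part below $3$, and Eq.~(\ref{eq:dual}) contradicts stability. So both vacuum coefficients vanish.

The vacuum row of $C$ now contains only its diagonal entry $-1$. The eigenvalues of the matter-radiation block correspond to the roots $\nu_2,\nu_3$ of $D(n)/n$. Stability requires $\nu_2,\nu_3\ge3$. Evaluating $D(n)/n$ at $n=3$ gives
\begin{equation}
\Delta_m=(\nu_2-3)(\nu_3-3)\ge0,
\label{eq:Dm}
\end{equation}
that is, $\alpha_m\ge0$.

At a time when $P=0$ we have $\Pi_m=\alpha_m\rho$, so the prior gives $\alpha_m\le0$. Hence $\alpha_m=0$ and $\Pi_m=-\beta_mP$. As $P$ takes both signs, the prior forces $\beta_m=0$. This completes the proof.

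The conclusion for matter persists when the coefficients vary.

\medskip
\noindent\textbf{Result 2.} \emph{Consider matter, radiation and a true cosmological constant $\rho_\Lambda>0$. Let the coefficients extend continuously to zero density, with $\xi_{5m}(0)=\xi_{6m}(0)=0$. Assume that for each $\rho_m\ge0$ the pressure $P_r$ increases from $0$ to $\infty$ with $\rho_r$, and that $C_{rr}>0$. If $C$ has non-negative eigenvalues and $\Pi_m\le0$ at all comoving states, then $\xi_{5m}$ and $\xi_{6m}$ vanish identically.}
\medskip

Indeed, each curve $P_r=P_*>0$ is a graph over $\rho_m\geq 0$, and along it
\begin{equation}
\frac{\dd P_m}{\dd\rho_m}=C_{mm}-\frac{C_{mr}C_{rm}}{C_{rr}}=\frac{\det C}{C_{rr}}\ge0 .
\end{equation}
As $\rho_m\to0$ along the curve, $\rho_r$ stays bounded, because $P_r$ is continuous and increasing in $\rho_r$. Equation (\ref{eq:closure}) then gives $P_m\to0$. Thus $P_m\ge0$ everywhere, and the prior gives $P_m=\Pi_m=0$. It follows that $\alpha_m\rho=\beta_m(P_*-\rho_\Lambda)$ for all $\rho_m$ and $P_*$. The choice $P_*=\rho_\Lambda$ gives $\alpha_m=0$, and any other choice then gives $\beta_m=0$.

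\subsection{The local second law}

The entropy prior fixes one formula for the entropy and tests it only in homogeneous expansion. The second law of fluid dynamics allows a general entropy current, but must hold in every flow. We now impose this law alone, assuming neither stability nor the prior.

We say that the \emph{local second law} holds near a regular state if, on a neighbourhood of it, there is a smooth Lorentz-covariant function $S^\mu$ of the state with two properties.
\begin{enumerate}
\item $\nabla_\mu S^\mu\ge0$ for all values of the first derivatives of the state that the conservation laws allow.
\item On comoving states the entropy density $s=-u_\mu S^\mu$ has $\partial s/\partial\rho_i\ne0$ for every fluid. That is, each fluid has a finite temperature.
\end{enumerate}
Einstein's equations place no further restriction on these first derivatives at a point, since they are satisfied by choosing higher derivatives of the metric. The current need not be a sum of separate contributions. It may depend arbitrarily on the Ricci tensor, which is itself a function of the state. It may not contain gradients of the state.

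\medskip
\noindent\textbf{Result 3.} \emph{Let there be at least two fluids, with arbitrary coefficients $\xi_{5i}(\rho_i)$ and $\xi_{6i}(\rho_i)$. The local second law holds near a regular state if and only if, near that state,}
\begin{equation}
\xi_{6i}=0\ \text{ for all } i,\qquad C_{ij}=0\ \text{ for } i\ne j .
\label{eq:iff}
\end{equation}
\emph{In that case}
\begin{equation}
\xi_{5i}\,(1-3C_{jj})=0\qquad\text{for all } j\neq i .
\label{eq:xi5}
\end{equation}

The derivation is in Appendix~\ref{app:ent}. The conditions remain necessary if the fluids exchange energy and momentum at rates that are functions of the state, as in Thomson drag. Equation (\ref{eq:xi5}) says that a fluid can have $\xi_5\neq0$ only if all the other fluids have the sound speed of radiation.

\medskip
\noindent\textbf{Result 4.} \emph{Consider radiation, vacuum energy and one or more fluids with $w=0$. Take an open set of comoving states on which $h_r\ne0$ and, for each fluid $j$ with $w=0$,}
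\begin{equation}
h_j\ne0,\qquad C_{jj}\ne\tfrac13,\qquad
\frac{\partial P}{\partial\rho_j}\ne\frac{\partial P}{\partial\rho_r}.
\label{eq:nondeg}
\end{equation}
\emph{Suppose that the local second law holds near each regular state of this set. If there are at least two fluids with $w=0$, such as baryons and dark matter, then all the coefficients vanish on the set. If there is only one, all vanish except possibly $\xi_{5m}$.}
\medskip

Conditions (\ref{eq:nondeg}) only say that matter can be distinguished from vacuum and from radiation. They hold unless the corrections or their density derivatives are of order unity. The open set can be an arbitrarily thin tube around the history of the Universe.

For the proof, suppose that $h_\Lambda\ne0$ at some state of the set. Result 3, with $i=\Lambda$ and $j$ a matter fluid, gives $\xi_{5\Lambda}=\xi_{6\Lambda}=0$ there. Then $h_\Lambda=0$, a contradiction. So $\alpha_\Lambda\rho=\beta_\Lambda P$ on the whole set. Differentiating with respect to $\rho_j$ and $\rho_r$ and using Eq.~(\ref{eq:nondeg}) gives $\alpha_\Lambda=\beta_\Lambda=0$.

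We now apply Result 3 to the remaining fluids. Every $\xi_{6i}$ vanishes. So does $\xi_{5i}$, provided there is a matter fluid other than $i$. This proves the result.

The exception is real. Suppose that there is one matter fluid and only $\xi_{5m}\ne0$. Radiation does not contribute to $R$, so
\begin{equation}
P_m=\frac{\xi_{5m}}{1+3\xi_{5m}}\,(\rho_m+4\rho_\Lambda).
\label{eq:surv}
\end{equation}
This satisfies Eq.~(\ref{eq:iff}). It is just an ordinary barotropic equation of state for matter.

\section{Data \& Bounds on the Radiation Coefficients}
\label{sec:data}

Result 1 leaves the two constant radiation coefficients free. We bound them here without using the local second law.

With the other coefficients zero, Eq.~(\ref{eq:closure}) gives
\begin{equation}
3\Pi_r=K_m\rho_m+K_r\rho_r+K_\Lambda\rho_\Lambda,
\end{equation}
where $K_r=\delta_r=2\hx_{6r}/(1+\beta)$ and
\begin{equation}
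K_m=\frac{2\hx_{5r}+\hx_{6r}}{1+\beta},\qquad
K_\Lambda=\frac{8\hx_{5r}-2\hx_{6r}}{1+\beta}.
\end{equation}
The radiation density obeys
\begin{equation}
\frac{\dd(a^4\rho_r)}{\dd a}=-3a^3\Pi_r .
\label{eq:heat}
\end{equation}

We impose the entropy prior over the whole history. In the radiation era it gives $K_r\le0$. Stability requires $4+K_r\ge3$, so Eq.~(\ref{eq:heat}) gives $3\Pi_r\to4K_\Lambda\rho_\Lambda/(4+K_r)$ as $a\to\infty$. Hence $K_\Lambda\le0$. The identity $4K_m=3K_r+K_\Lambda$ then gives $K_m\le0$. In terms of the coefficients,
\begin{equation}
4\hx_{5r}\le\hx_{6r}\le0 .
\label{eq:cone}
\end{equation}

Radiation is therefore heated at a rate set by the much larger densities of matter and vacuum. Let $f(a)=1-a^4\rho_r(a)/\rho_r(1)$. Integrating Eq.~(\ref{eq:heat}) up to today and dropping the non-negative term in $\rho_r$, we obtain
\begin{equation}
|K_m|\,\Omega_m(1-a)+|K_\Lambda|\,\Omega_\Lambda\frac{1-a^4}{4}\le f(a)\,\Omega_r .
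\label{eq:bound}
\end{equation}

Molecular absorption gives a CMB temperature of $5.08\pm0.10$ K at $z=0.886$ \cite{Muller13}. Adiabatic cooling to the present $2.7255$ K \cite{Fixsen} would give $5.14$ K. We assume that the radiation fluid stays thermal, with $\rho_r\propto T^4$. At two standard deviations,
\begin{equation}
f\le1-(4.88/5.14)^4<0.19 .
\end{equation}
With $a=0.530$ and the values (\ref{eq:fid}), Eq.~(\ref{eq:bound}) becomes
\begin{equation}
0.150\,|K_m|+0.156\,|K_\Lambda|\le1.75\times10^{-5}.
\end{equation}
Since $3\beta/(1+\beta)=K_\Lambda-K_m$, the factor $1+\beta$ differs from unity by less than $10^{-4}$. Thus $10|\hx_{5r}|-|\hx_{6r}|\le1.2\times10^{-4}$, and with Eq.~(\ref{eq:cone}),
\begin{equation}
|\hx_{5r}|\le2\times10^{-5},\qquad|\hx_{6r}|\le8\times10^{-5}.
\end{equation}
If $\hx_{5r}=\hx_{6r}=\zeta$, as in the fourth ansatz of Ref.~\cite{CDS}, then
\begin{equation}
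-1.4\times10^{-5}\le\zeta\le0,
\label{eq:zeta}
\end{equation}
compared with the earlier limit $\zeta>-5.5\times10^{-4}$. These numbers use fixed density parameters and are not the outcome of a likelihood analysis.

\section{Results \& Discussion}
\label{sec:results}

\begin{table*}
\begin{ruledtabular}
\begin{tabular}{llcc}
Case & Full-data bound of Ref.~\cite{CDS} (kg/m) & Stability and entropy prior & Local second law\\
\hline
Ansatz 1 & $\xi_{60}>-4.66\times10^{22}$ & $0$ & $0$\\
Ansatz 2 & $\xi_{60}>-5.39\times10^{22}$ & $0$ & $0$\\
Ansatz 3 & $\xi_{6m}>-1.14\times10^{22}$, $\xi_{6\Lambda}<2.62\times10^{22}$ & $0$ & $0$\\
Ansatz 4 & $\xi_{6m}>-2.08\times10^{22}$, $\xi_{6\Lambda}<5.53\times10^{23}$ & $0$ & $0$\\
 & $\xi_{6r}>-1.96\times10^{22}$ & $\xi_{6r}\ge-5\times10^{20}$ kg/m & $0$\\
\hline
Six free constants & not considered & only $\xi_{5r},\xi_{6r}$ remain & only $\xi_{5m}$ remains\\
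Six free functions & left open & $\xi_{5m}=\xi_{6m}=0$ (Result 2) & only $\xi_{5m}$ remains\\
Baryons and dark matter separate & not considered & & all vanish\\
\end{tabular}
\end{ruledtabular}
\caption{\label{tab} Earlier bounds and the present constraints. An entry $0$ means that both $\xi_5$ and $\xi_6$ vanish exactly. The last two columns rest on independent assumptions. The non-zero bound in the third column also uses the CMB temperature.}
\end{table*}

Table~\ref{tab} collects the constraints, and Appendix~\ref{app:ans} goes through the four ans\"atze. Where all the coefficients vanish, the field equations are those of $\Lambda$CDM. The model then cannot shift $H_0$ or any other observable.

The instability behind Result 1 is not confined to microscopic scales. As an estimate, take the growth exponent $|c_s|k\,\Delta\eta$ with $k=0.1$ Mpc$^{-1}$ and $\Delta\eta=10^4$ Mpc. It is about $20$ for $\delta_m=-10^{-3}$. For the vacuum mode it is about $10^3$, and it does not decrease as the coefficients tend to zero.

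The damage that a small sound speed does to structure formation is well known for unified dark matter \cite{Sandvik}. It limits a constant barotropic equation of state of dark matter to about $10^{-6}$ \cite{CMuller}, which also indicates the size allowed for the exception (\ref{eq:surv}). Instabilities have been found as well in Ricci dark energy, a different model in which a density is proportional to $R$ \cite{RDE}. What is specific here is Eq.~(\ref{eq:dual}): the entropy prior selects exactly the sign that stability forbids.

Two lines of earlier work are close to Result 3. The first is second order hydrodynamics on an arbitrary prescribed metric. There the second law expresses $\xi_5$ and $\xi_6$ through the coefficients $\kappa$, $\kappa^*$ and $\lambda_4$ of the traceless stress \cite{Rom,Bhatt,Part}; see Eq.~(1.7) of Ref.~\cite{Buchel}. Dropping the traceless stress would then force $\xi_5=\xi_6=0$.

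That argument varies the curvature independently of the fluid, and it works order by order in gradients. In Ricci cosmology the fluids determine the curvature, and the conclusion can fail. A single self-gravitating fluid is barotropic by Eq.~(\ref{eq:closure}), so it has a conserved entropy for any $\xi_5$ and $\xi_6$. Equation (\ref{eq:surv}) is a second example. Result 3 determines when the obstruction survives Einstein's equations, without expanding in the coefficients. It does not affect the single-fluid solutions of Ref.~\cite{BLR}.

The second line is the non-relativistic theory of mixtures. M\"uller found that, without interaction forces proportional to gradients, the entropy principle leads to simple mixtures, in which each partial pressure is independent of the other densities \cite{IMuller}. Bothe and Ruggeri recently obtained this separability for mixtures with several temperatures, using the independence of the velocities \cite{BR}. The first part of Appendix~\ref{app:ent} is a relativistic counterpart. It allows the pressures to depend on the relative velocities, as Eq.~(\ref{eq:closure}) requires.

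Our results have three limitations. They concern the model (\ref{eq:Pi}), and not the theory with all second order terms, whose equilibrium coupling to gravity is treated in Ref.~\cite{KS}. Results 3 and 4 do not cover entropy currents with gradient terms, although Results 1 and 2 are independent of that restriction. Finally, the separate conservation laws (\ref{eq:field}) give each fluid its own velocity. If a common velocity is imposed instead, Results 2 to 4 do not apply. The matter and vacuum coefficients of the four ans\"atze still vanish in that case, under the conditions stated in Appendix~\ref{app:common}.

\section{Conclusion}
\label{sec:concl}

We have solved Ricci cosmology with constant coefficients for matter, radiation and vacuum energy evolving together. The exponents of the Hubble function fix the sound speeds. As a consequence, stability and the entropy prior replace the earlier intervals for the matter and vacuum coefficients by the value zero. The CMB temperature confines the reduced radiation coefficients to below $10^{-4}$.

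Letting the coefficients vary does not help if the model is to have a local entropy current without gradient terms. With baryons and dark matter as separate fluids, that requirement leaves only $\Lambda$CDM. A viable late-time effect would need further ingredients, such as the remaining second order terms or gradient forces between the fluids.

\appendix

\section{Derivation of the stability criterion}
\label{app:stab}

\subsection{Independent velocities}

We use the Newtonian gauge. There is no anisotropic stress at linear order, so there is a single potential $\Phi$. Let $\theta_i$ be the velocity divergence, $y_i=h_i\theta_i/k$ and $\mathcal H=a'/a$, where a prime denotes $\dd/\dd\eta$. The standard equations \cite{MB} become
\begin{align}
\delta\rho_i'&=-ky_i-3\mathcal H(\delta\rho_i+\delta P_i)+3h_i\Phi',\\
y_i'&=k\,\delta P_i-4\mathcal Hy_i+kh_i\Phi .
\end{align}
The Einstein constraints, which these equations preserve, give
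\begin{align}
\Phi&=-\frac{a^2}{2k^2}\sum_i\Big(\delta\rho_i+\frac{3\mathcal H}{k}y_i\Big),\\
\Phi'&=-\mathcal H\Phi+\frac{a^2}{2k}\sum_iy_i .
\end{align}
At a regular state all components of $X=(\delta\rho_i,y_i)$ can be chosen freely. Eliminating $\Phi$ and $\Phi'$ gives
\begin{equation}
X'=(k\mathcal A+\mathcal B)X,\qquad
\mathcal A=\begin{pmatrix}0&-1\\ C&0\end{pmatrix}.
\end{equation}
On compact time intervals $\mathcal B$ is bounded uniformly for large $k$.

The eigenvalues of $\mathcal A$ are $\pm\sqrt{-c_s^2}$, where $c_s^2$ runs over the eigenvalues of $C$. Suppose that some $c_s^2\notin[0,\infty)$ at $\eta_0$. The largest real part $\sigma_0$ of an eigenvalue of $\mathcal A_0=\mathcal A(\eta_0)$ is then positive.

Write $X=X_++X_-$, where $X_+$ lies in the generalized eigenspaces with real part $\sigma_0$ and $X_-$ lies in the others. For small $\epsilon>0$, a rescaled Jordan basis defines an inner product in which the two parts are orthogonal and
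\begin{align}
\operatorname{Re}\langle X_+,\mathcal A_0X_+\rangle&\ge(\sigma_0-\epsilon)|X_+|^2,\\
\operatorname{Re}\langle X_-,\mathcal A_0X_-\rangle&\le(\sigma_0-4\epsilon)|X_-|^2 .
\end{align}
On a short interval independent of $k$, and for large $k$, we have $\|k(\mathcal A-\mathcal A_0)+\mathcal B\|\le\epsilon k$. The function $F=|X_+|^2-|X_-|^2$ therefore obeys
\begin{align}
F'&\ge2k\big[(\sigma_0-2\epsilon)|X_+|^2-(\sigma_0-3\epsilon)|X_-|^2\big]\nonumber\\
&\ge2k(\sigma_0-2\epsilon)F .
\end{align}
Initial data with $X_-=0$ then satisfy
\begin{equation}
|X(\eta)|\ge e^{(\sigma_0-2\epsilon)k(\eta-\eta_0)}|X(\eta_0)| ,
\end{equation}
which is the stated criterion.

\subsection{A common velocity}
\label{app:common}

Suppose instead that all components share one velocity and that only their total momentum is conserved. Then $y_i=h_iy/(\rho+P)$, and the momentum equations are replaced by their sum. The non-zero eigenvalues of the principal matrix are $\pm\sqrt{-c_s^2}$, with
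\begin{equation}
c_s^2=\frac{\sum_{ij}C_{ij}h_j}{\rho+P}=\frac{\dot P}{\dot\rho},
\end{equation}
and the growth estimate above is unchanged.

Take constant coefficients. Assume that Eq.~(\ref{eq:H}) has positive amplitudes and real exponents $\nu_1<\nu_2<\nu_3$ with $\nu_1<3$, and require stability at all later times. If $\nu_1\ne0$, then $c_s^2\to\nu_1/3-1<0$ as $a\to\infty$. So $\nu_1=0$, and $D(0)=-12\Delta_\Lambda$ gives $\Delta_\Lambda=0$.

The limit of $c_s^2$ is now $\nu_2/3-1$, so $\nu_2\ge3$ and Eq.~(\ref{eq:Dm}) holds. The prior $\delta_m\le0$, with $1+\beta_m>0$, then gives $\Delta_m=0$. In each of the four ans\"atze, $\Delta_m=\Delta_\Lambda=0$ forces the matter and vacuum coefficients to vanish.

\section{Derivation of the entropy constraints}
\label{app:ent}

Let there be $N\ge2$ fluids. We allow exchange terms, $\nabla_\mu T_i^{\mu\nu}=Q_i^\nu$, where the $Q_i^\nu$ are functions of the state with zero sum. The first three steps use only that the $P_i$ are smooth scalar functions of the state.

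\subsection{Multipliers}

We use the multiplier method of Refs.~\cite{Liu}. Work in a local inertial frame and denote the $4N$ state variables by $\phi^A$. The divergence $\nabla_\mu S^\mu=\partial_AS^\mu\,\partial_\mu\phi^A$ is linear in the derivatives. These are restricted only by the $4N$ equations
\begin{equation}
\partial_AT_i^{\mu\nu}\,\partial_\mu\phi^A=Q_i^\nu .
\end{equation}
In the rest frame of a regular state, $\delta T_i^{00}=\delta\rho_i$ and $\delta T_i^{0a}=h_i\,\delta u_i^a$ for spatial $a$. The square matrix $\partial_AT_i^{0\nu}$ is thus invertible there and nearby, so the equations are independent.

A linear function that is bounded below on an affine space is constant on it. Hence $\nabla_\mu S^\mu$ is a linear combination of the left-hand sides of these equations. As one-forms on the space of states,
\begin{equation}
\dd S^\mu=-\sum_i\lambda_{i\nu}\,\dd T_i^{\mu\nu}.
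\label{eq:liu}
\end{equation}
The component $\mu=0$ determines the vectors $\lambda_i$ uniquely. They are therefore smooth and Lorentz covariant. The exterior derivative of Eq.~(\ref{eq:liu}) is
\begin{equation}
\sum_i\dd\lambda_{i\nu}\wedge\dd T_i^{\mu\nu}=0 .
\label{eq:closed}
\end{equation}

\subsection{Transverse variations}

Call a state \emph{collinear} if all the velocities lie in the $t$--$x$ plane. At such a state, varying the transverse component $u_j^y$ does not change any $\gamma_{il}$, or any pressure, to first order. For $\mu\in\{t,x\}$,
\begin{equation}
\partial T_i^{\mu\nu}/\partial u_j^y=\delta_{ij}\,h_ju_j^\mu\,\delta^\nu_y .
\end{equation}
Let $L_{ij}=\partial\lambda_{iy}/\partial u_j^y$. Evaluating Eq.~(\ref{eq:closed}) on the pair $(\partial/\partial u_i^y,\partial/\partial u_j^y)$ gives
\begin{equation}
L_{ji}h_ju_j^\mu=L_{ij}h_iu_i^\mu .
\end{equation}
If $u_i\ne u_j$, these two unit vectors are linearly independent, so $L_{ij}=0$.

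Now apply an infinitesimal Lorentz transformation that mixes the $y$ direction with a vector $e$ of the $t$--$x$ plane. It produces $\delta u_j^y=\epsilon\,e\cdot u_j$ and leaves the other state variables unchanged to first order. By covariance it also produces $\delta\lambda_{iy}=\epsilon\,e\cdot\lambda_i$. For pairwise distinct velocities,
\begin{equation}
e\cdot\lambda_i=\sum_jL_{ij}\,e\cdot u_j=L_{ii}\,e\cdot u_i .
\end{equation}
The part of $\lambda_i$ in the $t$--$x$ plane is therefore $b_iu_i$ for a scalar $b_i$. By continuity this holds at all nearby collinear states.

\subsection{Longitudinal variations}

Restrict Eq.~(\ref{eq:liu}) to collinear states, with $u_i=(\cosh\chi_i,\sinh\chi_i,0,0)$. We use the identity
\begin{equation}
-u_{i\nu}\,\dd T_i^{\mu\nu}=u_i^\mu\,\dd\rho_i+h_i\,\dd u_i^\mu .
\end{equation}
With $S^\pm=S^t\pm S^x$ and $s_i=b_ih_i$, this gives
\begin{equation}
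\dd S^\pm=\sum_ie^{\pm\chi_i}\left(b_i\,\dd\rho_i\pm s_i\,\dd\chi_i\right).
\end{equation}
At a comoving state $b_i=\partial s/\partial\rho_i$, so $b_i\ne0$ nearby. For $i\ne j$, equality of the mixed partial derivatives gives
\begin{align}
e^{\pm\chi_i}\frac{\partial b_i}{\partial\rho_j}&=e^{\pm\chi_j}\frac{\partial b_j}{\partial\rho_i},\\
e^{\pm\chi_i}\frac{\partial b_i}{\partial\chi_j}&=\pm e^{\pm\chi_j}\frac{\partial s_j}{\partial\rho_i},\\
e^{\pm\chi_i}\frac{\partial s_i}{\partial\chi_j}&=e^{\pm\chi_j}\frac{\partial s_j}{\partial\chi_i}.
\end{align}
Each line, taken with both signs, is a homogeneous system of two equations in two unknowns. The determinant is proportional to $\sinh(\chi_i-\chi_j)$ for the first and third lines, and to $\cosh(\chi_i-\chi_j)$ for the second. All these derivatives therefore vanish for $\chi_i\ne\chi_j$, and by continuity also for $\chi_i=\chi_j$.

Thus $h_i=s_i/b_i$ depends only on $\rho_i$ and $\chi_i$. It is invariant under a common shift of all the rapidities, so it does not depend on $\chi_i$ either. We conclude that on collinear states
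\begin{equation}
P_i=P_i(\rho_i).
\label{eq:sep}
\end{equation}
In particular, $C$ is diagonal.

\subsection{The curvature terms}

By Eq.~(\ref{eq:sep}), $\Pi_i=P_i-w_i\rho_i$ depends only on $\rho_i$. By Eq.~(\ref{eq:R}), $R$ does not depend on the rapidities. In Eq.~(\ref{eq:Ruu}) they enter only through $\gamma_{ij}^2-1=\sinh^2(\chi_j-\chi_i)$. For any $j\ne i$,
\begin{equation}
0=\frac{\partial\Pi_i}{\partial\chi_j}=\xi_{6i}\,h_j\sinh 2(\chi_j-\chi_i).
\end{equation}
Since $h_j\ne0$, this gives $\xi_{6i}=0$. Then $\Pi_i=\xi_{5i}R$, and
\begin{equation}
0=\frac{\partial\Pi_i}{\partial\rho_j}=\xi_{5i}(1-3C_{jj}).
\end{equation}
This proves the necessity of Eqs.~(\ref{eq:iff}) and (\ref{eq:xi5}).

Conversely, suppose that Eq.~(\ref{eq:iff}) holds and $Q_i^\nu=0$. The pressures do not depend on the velocities, and each is a function of its own density. Define
\begin{equation}
S^\mu=\sum_is_iu_i^\mu,\qquad s_i=\exp\int\frac{\dd\rho_i}{h_i}.
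\end{equation}
The energy equations $u_i\cdot\nabla\rho_i+h_i\nabla\cdot u_i=0$ give $\nabla_\mu S^\mu=0$. Moreover $\partial s/\partial\rho_i=s_i/h_i\ne0$. This completes the proof of Result 3.

\section{The four ans\"atze}
\label{app:ans}

We use the definitions in the appendix of Ref.~\cite{CDS}.

\subsection{Ans\"atze 1 and 2}

Matter and vacuum share the coefficients $\xi_{50}$ and $\xi_{60}$. Radiation has no curvature terms in ansatz 1 and has the same ones in ansatz 2. The first part of Result 1 gives $\xi_{50}=\xi_{60}=0$. Stability alone therefore reduces both cases to $\Lambda$CDM.

\subsection{Ans\"atze 3 and 4}

Here $\hx_{5i}=\hx_{6i}$ for each component, and the radiation coefficients vanish in ansatz 3. Stability removes the vacuum coefficients and gives $\Delta_m=3\hx_{5m}/(1+\beta)\ge0$. The prior of Ref.~\cite{CDS} is $-1<\hx_{5m}\le0$, so $\hx_{5m}=\hx_{6m}=0$. Ansatz 3 reduces to $\Lambda$CDM. Ansatz 4 keeps the single parameter $\zeta$, which is bounded in Eq.~(\ref{eq:zeta}).

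Under the local second law, Result 4 leaves at most $\xi_{5m}$. Each ansatz sets $\hx_{5m}$ equal to $\hx_{5\Lambda}$ or to $\hx_{6m}$, so all four reduce to $\Lambda$CDM.

\end{document}
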